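\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}
\numberwithin{equation}{subsection}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bK}{\mathbb{K}}
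\newcommand{\hR}{\widehat{R}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\hP}{\widehat{\mathbb{P}}}
\newcommand{\hS}{\widehat{\mathbb{S}}}
\newcommand{\hZ}{\widehat{Z}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sr}{\mathsf{r}}
\newcommand{\sfs}{\mathsf{s}}

\title[Quiver Hecke algebras of type $C$ and the queer Yangian]
{Equivalence between module categories over quiver Hecke algebras of type $C$
and over the queer Yangian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Schur--Weyl duality, quiver Hecke algebra, queer Lie superalgebra,
Yangian, total positivity}

\begin{document}

\begin{abstract}
We construct an exact monoidal functor from the finite-dimensional nilpotent modules
over the complex quiver Hecke algebras of type $C_\ell$ to modules over the Yangian of
the queer Lie superalgebra $\fq_n$. It is an equivalence onto the subcategory generated
by $\ell$ vector representations and their deformations if and only if $\ell\le n$.
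This extends the equivalences of Fujita and Naoi to a family of non-symmetric quiver
Hecke algebras in characteristic zero. For all $\ell$ and $n$ we determine the kernel of
the functor, and we show that characters are obtained by evaluating functions on the
unipotent subgroup of $Sp_{2\ell}$ at an explicit Toeplitz matrix.
\end{abstract}

\maketitle

\section{Introduction}

Let $N$ be a maximal unipotent subgroup of a complex simple group. By the work of
Khovanov--Lauda \cite{KL1,KL2} and Rouquier \cite{Rou}, the ring $\C[N]$ is the
complexified Grothendieck ring of a monoidal category $\cR$ of finite-dimensional modules
over \emph{quiver Hecke algebras}. The product of $\cR$ is given by induction, so that
dimension is not multiplicative. Nothing in the definition suggests that $\cR$ should
consist of modules over a Hopf algebra.

In types $ADE$ this is nevertheless the case. Hernandez--Leclerc \cite{HL} categorified
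$\C[N]$ by a category $\cC_Q$ of modules over a quantum affine algebra.
Kang--Kashiwara--Kim \cite{KKK1,KKK2} built a Schur--Weyl duality functor $\cR\to\cC_Q$
out of $R$-matrices, and Fujita \cite{Fuj} proved that it is an equivalence.
Naoi \cite{Nao} then obtained the equivalence for quantum affine algebras of every type.
In all of these results the quiver Hecke algebra remains simply-laced, even when the
quantum affine algebra is not. The reason is that the $R$-matrices depend only on the
ratio of two spectral parameters, and hence the polynomials $Q_{ij}(u,v)$ which they
produce are powers of $u-v$.

The ring $\C[N]$ of a non-simply-laced type does appear in a formal analog of the theory
of $q$-characters, as a subring of the virtual Grothendieck ring \cite{KO,JLO}.
Kashiwara--Park \cite{KP} constructed duality functors out of non-symmetric quiver Hecke
algebras, with values in modules over other quiver Hecke algebras. One may therefore ask
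whether the non-symmetric categories $\cR$ are also categories of finite-dimensional
modules over some quantum group.

We answer this question for type $C$. The quantum group is Nazarov's Yangian $Y(\fq_n)$ of
the queer Lie superalgebra \cite{Naz}. Its $R$-matrix is not a function of $u-v$, and the
curve along which it degenerates is tangent to a coordinate line at suitable points.
Such a tangency gives the polynomial $u-v^2$. We construct an exact monoidal functor
\[
 \cF\colon \cR_\ell\to\cC_{n,\ell},
\]
where $\cR_\ell$ is the category of type $C_\ell$, and $\cC_{n,\ell}$ is generated by
$\ell$ vector representations of $Y(\fq_n)$ and their infinitesimal deformations. Our main
result (Theorem \ref{main}) says that $\cF$ is always a Serre quotient functor with an
explicit kernel, and that \emph{$\cF$ is an equivalence if and only if $\ell\le n$}. Thus
$\cC_{n,n}$ plays for $Sp_{2n}$ the role that $\cC_Q$ plays for simply-laced groups. We
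also prove the character formula (Theorem \ref{char})
\[
 \ch\cF(M)=\varphi_M\Big(\prod_{a=1}^n\frac{1+t_aX}{1-t_aX}\Big),
\]
where $\varphi_M\in\C[N]$ is the class of $M$ and $X$ is a principal nilpotent element of
$\mathfrak{sp}_{2\ell}$. This falls short of a full answer to the question above: we have
no result for $B_\ell$ with $\ell\ge3$, for $F_4$ or for $G_2$.

A link between queer superalgebras and type $C$ is already known, and it suggested our
choice of spectral parameters. Kang--Kashiwara--Tsuchioka \cite{KKT} found quiver Hecke
algebras of type $C$ in the blocks of affine Sergeev and Hecke--Clifford superalgebras, and
Brundan--Davidson \cite{BD} found a categorical action of type $C$ on category
$\mathcal O$ of $\fq_n$. Nazarov \cite{Naz} defined a functor from affine Sergeev modules
to $Y(\fq_n)$-modules and studied its effect on simple modules. Chen--Guay \cite{CG} proved
that its trigonometric analog is an equivalence when the rank is large compared with the
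number of tensor factors. Our functor is a version of Nazarov's, built directly on the
quiver Hecke algebra by the method of \cite{KKK1}. Our contribution is that one fixed rank
suffices for all numbers of tensor factors, as a monoidal equivalence requires, together
with the optimal rank, the kernel and the character formula.

The proof has two parts. Following \cite{Nao}, we show that the Yangian has dense image in
the endomorphism algebra of the Schur--Weyl bimodule. In our situation this follows from a
filtration argument, and no highest weight structure is needed. It then remains to decide
which simple modules $\cF$ kills. Since $\dim\cF(-)$ is a ring homomorphism
$\C[N]\to\C$, it is a point of $N$. We show that the point for $\fq_n$ is the $n$-th power
of the point for $\fq_1$, and identify the latter with the Cayley transform of $X$. A
factorization of this matrix with positive parameters finishes the proof.

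Sections \ref{s:Y} and \ref{s:R} collect what we need about the Yangian and about quiver
Hecke algebras. Section \ref{s:F} constructs the functor and computes its characters. In
Subsection \ref{ss:main} the main theorem is deduced from the density statement, which is
proved in Subsection \ref{ss:proof}.

\medskip
\noindent\textbf{Convention.} The ground field is $\C$. Tensor products of superalgebras
and supermodules obey the sign rule, and morphisms of supermodules are even. The symbol
$\dim$ denotes the total dimension.

\section{The queer Yangian}\label{s:Y}

\subsection{The $R$-matrix}

Fix $n\ge1$. Let $V$ be the superspace with basis $v_a$ $(a=\pm1,\dots,\pm n)$, where the
parity $\bar a$ of $v_a$ is $0$ for $a>0$ and $1$ for $a<0$. Let $E_{ab}$ be the matrix
units, and let $\eta$ be the automorphism $E_{ab}\mapsto E_{-a,-b}$ of the superalgebra
$\End V$. In $(\End V)^{\otimes2}=\End(V^{\otimes2})$ put
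\[
 P=\sum_{a,b}(-1)^{\bar b}E_{ab}\otimes E_{ba},\qquad P'=(\id\otimes\eta)(P).
\]
Then
\begin{equation}\label{PP}
 P(v_a\otimes v_b)=(-1)^{\bar a\bar b}v_b\otimes v_a,\qquad
 P'(v_a\otimes v_b)=\pm v_{-b}\otimes v_{-a}.
\end{equation}
We have $(\eta\otimes\eta)(P)=-P$, whence $P^2=P'^2=1$ and $PP'=-P'P$.
The $R$-matrix of \cite{Naz} is
\[
 \sR(u,v)=1-\frac{P}{u-v}-\frac{P'}{u+v}.
\]
The preceding identities give
\begin{gather}
 (\eta\otimes\id)\sR(u,v)=\sR(-u,v),\qquad
 (\id\otimes\eta)\sR(u,v)=\sR(u,-v),\label{sym}\\
 \sR(u,v)P\,\sR(v,u)P=\phi(u,v):=1-\frac1{(u-v)^2}-\frac1{(u+v)^2}.\label{unit}
\end{gather}
Moreover, by \cite{Naz},
\begin{equation}\label{YBE}
 \sR_{12}(u,v)\sR_{13}(u,w)\sR_{23}(v,w)=\sR_{23}(v,w)\sR_{13}(u,w)\sR_{12}(u,v).
\end{equation}

\subsection{The Yangian and its tensor representations}

The \emph{Yangian} $Y=Y(\fq_n)$ is the superalgebra with generators $T_{ab}^{(r)}$
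$(r\ge1)$ of parity $\bar a+\bar b$ and relations
\[
 \sR(u,v)T_1(u)T_2(v)=T_2(v)T_1(u)\sR(u,v),\qquad(\eta\otimes\id)T(u)=T(-u),
\]
where $T(u)=1+\sum_{a,b,r}E_{ab}\otimes T^{(r)}_{ab}u^{-r}$. It is a Hopf superalgebra with
$(\id\otimes\Delta)T(u)=T_{12}(u)T_{13}(u)$; see \cite{Naz}.

By \eqref{sym} and \eqref{YBE}, the assignment $T(u)\mapsto\sR(u,z)$, expanded in $u^{-1}$,
makes $V[z]$ a $Y$-module. The tensor product $V[z_1]\otimes\dots\otimes V[z_d]$ is given by
\begin{equation}\label{rho}
\begin{gathered}
 \rho_d\colon Y\to A_d:=(\End V)^{\otimes d}[z_1,\dots,z_d],\\
 T(u)\mapsto\sR_{01}(u,z_1)\cdots\sR_{0d}(u,z_d).
\end{gathered}
\end{equation}
Let $\sigma_k\in\fS_d$ exchange $z_k$ and $z_{k+1}$. Write $P_k,P_k'$ for $P,P'$ acting in
the factors $k,k+1$, and put $\sR_k=\sR_{k,k+1}(z_k,z_{k+1})$. On
$V^{\otimes d}\otimes\C(z_1,\dots,z_d)$ we define the even operators
\begin{equation}\label{rk}
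 \sr_k=\sR_kP_k\sigma_k
 =\Big(P_k-\frac{1}{z_k-z_{k+1}}-\frac{P_k'P_k}{z_k+z_{k+1}}\Big)\sigma_k .
\end{equation}
By \eqref{YBE} they commute with $\rho_d(Y)$ and satisfy the braid relations. By
\eqref{unit} we have $\sr_k^2=\phi(z_k,z_{k+1})$.

For $1\le a\le n$ the element $h_a=-T^{(1)}_{aa}$ is primitive, and it acts on $V[z]$ as
$E_{aa}+E_{-a,-a}$. If $M$ is a finite-dimensional subquotient of a sum of the modules
\eqref{rho}, let $M_\mu$ be the subspace on which each $h_a$ acts by $\mu_a$, and put
\[
 \ch M=\sum_{\mu\in\Z_{\ge0}^n}\dim M_\mu\cdot t_1^{\mu_1}\cdots t_n^{\mu_n}.
\]

\subsection{The category $\cC_{n,\ell}$}

For each integer $i\ge0$ fix $\kappa_i\in\C$ with $\kappa_i^2=i^2-\frac14$. These numbers
are nonzero and have distinct squares. In particular $\kappa_i+\kappa_j\neq0$ for all $i,j$.

\begin{Def}
For $\ell\ge1$, let $\cC_{n,\ell}$ be the full subcategory of $Y$-supermodules whose
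objects are isomorphic to subquotients of finite direct sums of tensor products of the
modules $V[z]/(z-\kappa_i)^mV[z]$, where $0\le i<\ell$ and $m\ge1$. The empty tensor
product is allowed.
\end{Def}

\section{Quiver Hecke algebras of type $C$}\label{s:R}

\subsection{Definition and basic properties}

Let $I=\{0,\dots,\ell-1\}$. Put $Q_{ii}=0$, and for $i<j$ put
\[
 Q_{ij}(u,v)=Q_{ji}(v,u)=
 \begin{cases}u-v^2&\text{if }(i,j)=(0,1),\\
 u-v&\text{if }i\ge1,\ j=i+1,\\
 1&\text{if }j>i+1.\end{cases}
\]
These polynomials belong to the root system $C_\ell$ with simple roots $\alpha_i$
$(i\in I)$, of which $\alpha_0$ is long. Let $\beta\in\sum_i\Z_{\ge0}\alpha_i$ have height
$d=|\beta|$, and let $I^\beta$ be the set of words $\bi\in I^d$ with
$\sum_k\alpha_{i_k}=\beta$. The \emph{quiver Hecke algebra} $R(\beta)$ is generated by the
commutative algebra $\bigoplus_{\bi\in I^\beta}\C[x_1,\dots,x_d]e(\bi)$, in which the
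$e(\bi)$ are orthogonal idempotents with sum $1$, and by $\tau_1,\dots,\tau_{d-1}$,
subject to
\begin{gather*}
 \tau_ke(\bi)=e(\sigma_k\bi)\tau_k,\qquad \tau_k\tau_m=\tau_m\tau_k\quad(|k-m|>1),\\
 \tau_k^2e(\bi)=Q_{i_ki_{k+1}}(x_k,x_{k+1})e(\bi),\\
 (\tau_kx_m-x_{\sigma_k(m)}\tau_k)e(\bi)
 =\delta_{i_k,i_{k+1}}(\delta_{m,k+1}-\delta_{m,k})e(\bi),\\
 \begin{aligned}
 &(\tau_{k+1}\tau_k\tau_{k+1}-\tau_k\tau_{k+1}\tau_k)e(\bi)\\
 &\qquad=\delta_{i_k,i_{k+2}}
 \frac{Q_{i_ki_{k+1}}(x_k,x_{k+1})-Q_{i_ki_{k+1}}(x_{k+2},x_{k+1})}{x_k-x_{k+2}}\,e(\bi).
 \end{aligned}
\end{gather*}

We recall some standard facts from \cite{KL1,KL2,Rou}. The algebra $R(\beta)$ is graded,
and we write $\hR(\beta)$ for its completion. Put
$\hP_\beta=\bigoplus_\bi\C\llbracket x_1,\dots,x_d\rrbracket e(\bi)$, on which $\fS_d$ acts
by permuting the variables and the letters. Then
$\hR(\beta)=\bigoplus_{w\in\fS_d}\tau_w\hP_\beta$, where $\tau_w$ is the product along a
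chosen reduced word of $w$. The center $\hS_\beta=(\hP_\beta)^{\fS_d}$ is a power series
ring in $d$ variables, and $\hP_\beta$ is free of finite rank over it. There is an
anti-involution $\psi$ fixing all the generators.

Let $\bK_\beta$ be the total ring of fractions of $\hP_\beta$. The polynomial
representation is given by a homomorphism from $\hR(\beta)$ to the skew group ring
$\bK_\beta\rtimes\fS_d$ which is the identity on $\hP_\beta$ and satisfies
\begin{equation}\label{pol}
 \tau_ke(\bi)\mapsto
 \begin{cases}
 \sigma_k\,Q_{i_ki_{k+1}}(x_k,x_{k+1})e(\bi)&\text{if }i_k<i_{k+1},\\
 \sigma_k\,e(\bi)&\text{if }i_k>i_{k+1},\\
 (x_k-x_{k+1})^{-1}(\sigma_k-1)e(\bi)&\text{if }i_k=i_{k+1}.
 \end{cases}
\end{equation}

Let $\cR_\ell$ be the direct sum over $\beta$ of the categories of finite-dimensional
$\hR(\beta)$-modules. These are the finite-dimensional $R(\beta)$-modules on which the
$x_k$ act nilpotently. The category $\cR_\ell$ is monoidal under
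\[
 M\circ M'=\hR(\beta+\beta')e(\beta,\beta')
 \otimes_{\hR(\beta)\hat\otimes\hR(\beta')}(M\otimes M'),
\]
where $e(\beta,\beta')$ is the sum of the $e(\bi)$ over the concatenations
$\bi\in I^\beta\times I^{\beta'}$.

\begin{Thm}[\cite{McN}]\label{gldim}
The global dimension of $R(\beta)$ is $|\beta|$.
\end{Thm}

By flat base change, every finite-dimensional $\hR(\beta)$-module has projective dimension
at most $|\beta|$.

\subsection{The Grothendieck ring}\label{ss:K}

For $|p|<\ell$ let $F_p$ be the matrix unit of size $2\ell$ in position
$(\ell+p,\ell+p+1)$, and put $X=\sum_pF_p$. Let $\vartheta$ be the diagram automorphism of
$\mathfrak{sl}_{2\ell}$ and of $SL_{2\ell}$, so that $\vartheta(F_p)=F_{-p}$. The strictly
upper triangular matrices fixed by $\vartheta$ form the positive part $\fn$ of
$\mathfrak{sp}_{2\ell}$. Its Chevalley generators are $e_0=F_0$ and $e_i=F_i+F_{-i}$ for
$i\ge1$. Put $N=\exp\fn$ and $\xi_i(c)=\exp(ce_i)$. On the Lie algebra, $-\vartheta$ is the
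restriction of an anti-automorphism of the matrix algebra. Since $\vartheta(X)=X$, it
follows that
\begin{equation}\label{odd}
 \vartheta(X^k)=(-1)^{k+1}X^k\qquad(k\ge1).
\end{equation}
We identify $\C[N]$ with the graded dual of $U(\fn)$.

\begin{Thm}[\cite{KL1,KL2,Rou}]\label{KLR}
There is an algebra isomorphism $\C\otimes K(\cR_\ell)\to\C[N]$, $[M]\mapsto\varphi_M$,
determined by $\varphi_M(e_{i_1}\cdots e_{i_d})=\dim e(\bi)M$.
\end{Thm}

Two consequences of this formula will be used. First,
\begin{equation}\label{eval}
 \varphi_M\big(\xi_{j_1}(c_1)\cdots\xi_{j_r}(c_r)\big)
 =\sum_{m_1,\dots,m_r\ge0}\dim e(j_1^{m_1}\cdots j_r^{m_r})M\,
 \prod_{k}\frac{c_k^{m_k}}{m_k!}.
\end{equation}
Secondly, for $g_1,\dots,g_n\in N$ we have
\begin{equation}\label{coprod}
 \varphi_M(g_1\cdots g_n)=\sum\varphi_{S_1}(g_1)\cdots\varphi_{S_n}(g_n).
\end{equation}
Here the sum runs over all decompositions $\beta=\beta_1+\dots+\beta_n$, and over the
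composition factors $S_1\boxtimes\dots\boxtimes S_n$ of $e(\beta_1,\dots,\beta_n)M$,
counted with multiplicity.

For $-\ell<p\le q<\ell$, let $L[p,q]$ be the one-dimensional module with word
$(|p|,|p+1|,\dots,|q|)$ on which all $x_k$ and $\tau_k$ act by zero. This is a module
because consecutive letters of the word differ by $1$, and its only factor of the form
$(i,j,i)$ is $(1,0,1)$, for which the right-hand side of the last relation is
$-(x_k+x_{k+2})e(\bi)$. By Theorem \ref{KLR},
\begin{equation}\label{entry}
 \varphi_{L[p,q]}(g)=g_{\ell+p,\,\ell+q+1}\qquad(g\in N).
\end{equation}

Every nonzero generalized minor on $N$ is the class of a simple module, called a
determinantial module \cite[Section 4]{KKOP}. We need this for the matrix coefficient
between the highest and the lowest weight vectors of $\bigwedge^\ell\C^{2\ell}$.

\begin{Prop}[\cite{KKOP}]\label{det}
There is a simple module $D\in\cR_\ell$ such that $\varphi_D(g)$ is the determinant of the
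upper right $\ell\times\ell$ block of $g$.
\end{Prop}

\subsection{The Cayley transform of $X$}

Put $G(t)=(1+tX)(1-tX)^{-1}$. Its logarithm is an odd polynomial in $X$, so $G(t)\in N$ by
\eqref{odd}. We call a word a \emph{hook} if it is a weakly decreasing word followed by a
weakly increasing word, either of which may be empty.

\begin{Lem}\label{factor}
There are positive real numbers $c_1,\dots,c_{2\ell-1}$ such that
\[
 G(1)=\xi_{\ell-1}(c_1)\cdots\xi_1(c_{\ell-1})\,\xi_0(c_\ell)\,
 \xi_1(c_{\ell+1})\cdots\xi_{\ell-1}(c_{2\ell-1}).
\]
\end{Lem}

\begin{proof}
Put $y_p(c)=1+cF_p$. We have $1+X=y_{\ell-1}(1)\cdots y_{1-\ell}(1)$ and
$(1-X)^{-1}=y_{1-\ell}(1)\cdots y_{\ell-1}(1)$. Thus $G(1)$ is a product of the $y_p$, with
positive parameters, along the word $(\ell-1,\dots,1-\ell,\dots,\ell-1)$. This is a reduced
word of length $4\ell-3$ for the transposition $(1,2\ell)$. By
\cite[Proposition 2.7]{Lus}, such an element has a unique factorization with positive
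parameters along any other reduced word of the same permutation.

Take the word obtained from $(\ell-1,\dots,1,0,1,\dots,\ell-1)$ by replacing each $i\ge1$
with the commuting pair $i,-i$. It represents $(1,2\ell)$ and has length $4\ell-3$, so it is
reduced. Since $\vartheta$ fixes $G(1)$, uniqueness forces the two parameters in each pair
to be equal. As $y_i(c)y_{-i}(c)=\xi_i(c)$, the lemma follows.
\end{proof}

\begin{Prop}\label{positive}
Let $M\in\cR_\ell$.
\begin{enumerate}
\item[(i)] We have $\varphi_M(G(1)^n)\ne0$ if and only if $e(\bi)M\neq0$ for some
concatenation $\bi$ of $n$ hooks.
\item[(ii)] If $n\ge\ell$ and $M\ne0$, then $\varphi_M(G(1)^n)>0$.
\item[(iii)] If $n<\ell$, then $\varphi_D(G(1)^n)=0$.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $\mathbf j$ be the word $(\ell-1,\dots,1,0,1,\dots,\ell-1)$ repeated $n$ times. By Lemma
\ref{factor}, $\varphi_M(G(1)^n)$ is a value at positive arguments of the polynomial
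\eqref{eval} for $\mathbf j$. This polynomial has nonnegative coefficients, and the words
$j_1^{m_1}\cdots j_r^{m_r}$ are exactly the concatenations of $n$ hooks. This proves (i).

The concatenation of the words $(k,\dots,1,0,1,\dots,k)$ for $0\le k<\ell$ is a reduced word
of the longest element of the Weyl group of type $C_\ell$. If $n\ge\ell$, it is a subword of
$\mathbf j$, so the products $\xi_{j_1}(c_1)\cdots\xi_{j_r}(c_r)$ are dense in $N$. Since
$\varphi_M\ne0$, the polynomial \eqref{eval} is nonzero. This proves (ii).

Write $(1+u)^n(1-u)^{-n}=\sum_kq_ku^k$. For $k\ge1$, the number $q_k$ is given by a
polynomial in $k$ of degree less than $n$. The upper right block of $G(1)^n$ is
$(q_{\ell+s-r})_{1\le r,s\le\ell}$, and therefore has rank at most $n$. This proves (iii).
\end{proof}

\section{The Schur--Weyl duality functor}\label{s:F}

\subsection{Construction of the bimodule}

Put $\upsilon_0(x)=x$, and $\upsilon_i(x)=(i+x)^2$ for $i\ge1$. Let
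$\zeta_i(x)\in\C\llbracket x\rrbracket$ be the series with
\[
 \zeta_i(0)=\kappa_i,\qquad \zeta_i(x)^2=\upsilon_i(x)-\tfrac14 .
\]
Its linear term is nonzero, so $x$ is a formal coordinate on the $z$-line at $\kappa_i$.
Put $\phi_{ij}(x,x')=\phi(\zeta_i(x),\zeta_j(x'))$. The next lemma is the source of
type $C$.

\begin{Lem}\label{Q}
For $i<j$ we have $\phi_{ij}=\varepsilon_{ij}Q_{ij}$ with a unit
$\varepsilon_{ij}\in\C\llbracket x,x'\rrbracket$.
\end{Lem}

\begin{proof}
If $u^2=y-\frac14$ and $v^2=s^2-\frac14$, then
\[
 \phi(u,v)=\frac{(u^2-v^2)^2-2(u^2+v^2)}{(u^2-v^2)^2}
 =\frac{\big(y-(s-1)^2\big)\big(y-(s+1)^2\big)}{(y-s^2)^2}.
\]
Substitute $y=\upsilon_i(x)$ and $s=j+x'$. The denominator and the second factor of the
numerator are units. The first factor is a unit if $j>i+1$. If $j=i+1$, it equals
$(x-x')(2i+x+x')$ for $i\ge1$, and $x-x'^2$ for $i=0$.
\end{proof}

Let $|\beta|=d$. The $\fS_d$-equivariant homomorphism
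\[
 \C[z_1,\dots,z_d]\to\hP_\beta,\qquad z_k\mapsto\sum_\bi\zeta_{i_k}(x_k)e(\bi),
\]
identifies $\hP_\beta e(\bi)$ with the completed local ring at
$\kappa_\bi=(\kappa_{i_1},\dots,\kappa_{i_d})$. Through $\rho_d$, the algebra $Y$ acts on
\[
 \hW^\beta=V^{\otimes d}\otimes\hP_\beta ,
\]
and the operators $\sr_k$ act on $V^{\otimes d}\otimes\bK_\beta$. The element $z_k+z_{k+1}$
is a unit of $\hP_\beta$. On the component $e(\bi)$, the element $z_k-z_{k+1}$ is a unit if
$i_k\ne i_{k+1}$, and a unit multiple of $x_k-x_{k+1}$ otherwise.

We now normalize the $\sr_k$. With $z=\zeta_i(x)$ and $z'=\zeta_i(x')$, let
$\gamma_i(x,x')$ be the square root with constant term $1$ of
\[
 -(z-z')^2\phi(z,z')=1-(z-z')^2+\frac{(z-z')^2}{(z+z')^2}.
\]
It is symmetric in $x,x'$ and congruent to $1$ modulo $x-x'$. Put
$c_{ii}=(z-z')/\gamma_i$, put $c_{ij}=\phi_{ij}^{-1}$ for $i<j$, and put $c_{ij}=1$ for
$i>j$. In all cases $c_{ij}(x,x')c_{ji}(x',x)\phi_{ij}(x,x')=1$. Hence the operators
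\[
 \sfs_k=\sr_k\sum_\bi c_{i_ki_{k+1}}(x_k,x_{k+1})e(\bi)
\]
are involutions. They still satisfy the braid relations, since each side of such a relation
is multiplied by one factor $c_{ij}$ for each pair of strands which cross. We obtain an
action of $\bK_\beta\rtimes\fS_d$ on $V^{\otimes d}\otimes\bK_\beta$ in which $\sigma_k$
acts as $\sfs_k$. By \eqref{pol}, we obtain an action of $\hR(\beta)$ by even operators
commuting with $Y$.

\begin{Lem}\label{lattice}
The subspace $\hW^\beta$ is stable under $\hR(\beta)$.
\end{Lem}

\begin{proof}
If $i_k\ne i_{k+1}$, then Lemma \ref{Q} shows that $\tau_ke(\bi)$ acts as $\sr_ke(\bi)$
multiplied by a unit of $\hP_\beta$, and the denominators in \eqref{rk} are units. If
$i_k=i_{k+1}=i$, then
\begin{equation}\label{sk}
 \sfs_ke(\bi)=\gamma_i(x_k,x_{k+1})^{-1}
 \Big(1-(z_k-z_{k+1})\Big(P_k-\frac{P_k'P_k}{z_k+z_{k+1}}\Big)\Big)\sigma_ke(\bi).
\end{equation}
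Hence $(\sfs_k-1)e(\bi)$ maps $\hW^\beta$ into $(x_k-x_{k+1})\hW^\beta$.
\end{proof}

Twisting by $\psi$, we regard $\hW^\beta$ also as a $(Y,\hR(\beta))$-bimodule. For a
finite-dimensional $\hR(\beta)$-module $M$ we define
\[
 \cF(M)=\hW^\beta\otimes_{\hR(\beta)}M .
\]
This is a finite-dimensional $Y$-supermodule, and it does not change when $\ell$ is
increased. We write $\cF_n$ when the rank has to be specified.

\subsection{Exactness}

\begin{Prop}\label{exact}
The $\hR(\beta)$-module $\hW^\beta$ is finitely generated and projective. The functor $\cF$
is exact and monoidal.
\end{Prop}

\begin{proof}
Write $W=\hW^\beta$ and $\hS_\beta=\C\llbracket w_1,\dots,w_d\rrbracket$. The module $W$ is
free of finite rank over $\hS_\beta$, so $w_1,\dots,w_d$ is a $W$-regular sequence. Put
$W_k=W/(w_1,\dots,w_k)W$, and let $S$ be a simple $\hR(\beta)$-module. The central element
$w_k$ kills $S$. Hence the exact sequences
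$0\to W_{k-1}\xrightarrow{w_k}W_{k-1}\to W_k\to0$ give injections
\[
 \Ext^1(W,S)\hookrightarrow\Ext^2(W_1,S)\hookrightarrow\cdots
 \hookrightarrow\Ext^{d+1}(W_d,S).
\]
The last group vanishes by Theorem \ref{gldim}. As $\hR(\beta)$ is Noetherian and
semiperfect, $W$ is projective, and $\cF$ is exact.

The action of $\tau_k$ involves only the factors $k$ and $k+1$. Therefore
$\hW^{\beta+\beta'}e(\beta,\beta')=\hW^\beta\hat\otimes\hW^{\beta'}$ as bimodules. This gives
natural isomorphisms $\cF(M\circ M')\cong\cF(M)\otimes\cF(M')$, compatible with
associativity.
\end{proof}

\subsection{Characters}

For $t\in\C$, Proposition \ref{exact} shows that $[M]\mapsto t^{|\beta|}\dim\cF_1(M)$, for
$\hR(\beta)$-modules $M$, defines an algebra homomorphism $\C[N]\to\C$. Let $g(t)\in N$ be
the corresponding point.

\begin{Lem}\label{product}
For $M\in\cR_\ell$ we have $\ch\cF_n(M)=\varphi_M(g(t_1)\cdots g(t_n))$. Moreover, the
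matrices $g(t)$ commute with one another.
\end{Lem}

\begin{proof}
Put $U_a=\C v_a\oplus\C v_{-a}$. For $\ba\in\{1,\dots,n\}^d$ put
$W(\ba)=U_{a_1}\otimes\dots\otimes U_{a_d}\otimes\hP_\beta$. The weight space
$\hW^\beta_\mu$ is the direct sum of the $W(\ba)$ over the rearrangements $\ba$ of
$\ba^0=(1^{\mu_1},\dots,n^{\mu_n})$.

Let $\hR_\mu\subset\hR(\beta)$ be the subalgebra generated by $\hP_\beta$ and the $\tau_k$
with $a^0_k=a^0_{k+1}$. It is the product of the algebras
$\hR(\beta_1)\hat\otimes\cdots\hat\otimes\hR(\beta_n)$ over the decompositions
$\beta=\sum_a\beta_a$ with $|\beta_a|=\mu_a$. The operators $P$ and $P'$ preserve
$U_a\otimes U_a$, and restrict there to the operators of rank one. Hence $W(\ba^0)$ is an
$\hR_\mu$-module, namely the sum of the corresponding completed tensor products of the
bimodules of rank one. In particular it is projective over $\hR_\mu$.

Suppose that $a_k\ne a_{k+1}$. By \eqref{PP}, $P_k'P_k$ preserves $W(\ba)$, while $P_k$
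maps it onto $W(\sigma_k\ba)$. By \eqref{rk} and \eqref{sk}, $\tau_k$ maps $W(\ba)$ into
$W(\ba)\oplus W(\sigma_k\ba)$, and its second component is $P_k\sigma_k$ multiplied by a
unit of $\hP_\beta$. So a submodule which contains $W(\ba)$ also contains
$W(\sigma_k\ba)$. It follows that
\[
 \hR(\beta)\otimes_{\hR_\mu}W(\ba^0)\to\hW^\beta_\mu
\]
is surjective. Both sides are free over $\hS_\beta$, of rank $d!/(\mu_1!\cdots\mu_n!)$
times the rank of $W(\ba^0)$. Thus the map is bijective.

Twisting by $\psi$, we obtain $\cF_n(M)_\mu\cong W(\ba^0)\otimes_{\hR_\mu}M$. By
projectivity, the dimension of this space is the sum of $\prod_a\dim\cF_1(S_a)$ over the
composition factors $S_1\boxtimes\dots\boxtimes S_n$ of the $\hR_\mu$-module $M$. The first
assertion now follows from \eqref{coprod}.

Permuting the summands $U_a$ of $V$ commutes with $P$ and $P'$, so $\ch\cF_2(M)$ is
symmetric in $t_1,t_2$. Since the $\varphi_M$ span $\C[N]$, we conclude that
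$g(t_1)g(t_2)=g(t_2)g(t_1)$.
\end{proof}

\begin{Lem}\label{two}
We have $\dim\cF_1(L[p,q])\le2$.
\end{Lem}

\begin{proof}
Let $\bi$ be the word of $L[p,q]$, of length $d$. Its consecutive letters are distinct.
Hence $\cF_1(L[p,q])$ is a quotient of $V^{\otimes d}$ in which the image of each
$\sR_{k,k+1}(\kappa_{i_k},\kappa_{i_{k+1}})$ vanishes. By \eqref{PP}, such an $R$-matrix
sends
\[
 v_1\otimes v_1\mapsto\lambda\,v_1\otimes v_1+\nu\,v_{-1}\otimes v_{-1},\qquad
 v_1\otimes v_{-1}\mapsto\lambda'\,v_1\otimes v_{-1}+\nu'\,v_{-1}\otimes v_1
\]
with $\nu,\nu'\neq0$. In the quotient, a basis tensor with $v_{-1}$ in a position $k<d$ is
therefore a multiple of the basis tensor obtained by changing the signs of the indices in
positions $k$ and $k+1$. Proceeding from left to right, we see that the quotient is spanned
by the two vectors $v_1^{\otimes(d-1)}\otimes v_{\pm1}$.
\end{proof}

\begin{Thm}\label{char}
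For all $\ell,n\ge1$ and $M\in\cR_\ell$,
\[
 \ch\cF_n(M)=\varphi_M\big(G(t_1)\cdots G(t_n)\big).
\]
\end{Thm}

\begin{proof}
By Lemma \ref{product} it is enough to prove that $g(t)=G(t)$. By \eqref{entry}, the entry
of $g(t)$ in position $(\ell+p,\ell+q+1)$ is $t^{q-p+1}\dim\cF_1(L[p,q])$. In particular
$g(t)=1+2tX+O(t^2)$. Since the $g(t)$ commute with one another, they commute with $X$, and so
they are polynomials in $X$. Thus $f_d=\dim\cF_1(L[p,q])$ depends only on $d=q-p+1$.

As $\ell$ is arbitrary, we obtain a single series $f(u)=1+\sum_{d\ge1}f_du^d$ such that
$g(t)=f(tX)$ for every $\ell$. Because $g(t)\in N$, formula \eqref{odd} shows that $\log f$
is an odd series. We have $f_1=2$, and $f_d\in\{0,1,2\}$ by Lemma \ref{two}. Furthermore,
$L[p,q+1]$ is a quotient of $L[p,q]\circ L[q+1,q+1]$, so $f_d=0$ implies $f_{d+1}=0$. A
nonconstant polynomial cannot satisfy $f(u)f(-u)=1$. Hence no $f_d$ vanishes.

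Suppose that some $f_d$ equals $1$, and let $m\ge2$ be the least such index. Then
\[
 h(u)=f(u)\,\frac{1-u}{1+u}=1-u^m+bu^{m+1}+\cdots
\]
for some $b$, and $\log h(u)=-u^m+bu^{m+1}+\cdots$ is odd. So $m$ is odd and $b=0$. Comparing
the coefficients of $u^{m+1}$ in $f(u)=h(u)(1+2u+2u^2+\cdots)$ gives $f_{m+1}=2-2=0$, a
contradiction. Therefore $f(u)=(1+u)/(1-u)$.
\end{proof}

\section{Endomorphism algebra of $\hW^\beta$}

\subsection{Main theorem and corollary}\label{ss:main}

Let $|\beta|=d$, and let $\bE^\beta$ be the algebra of all linear endomorphisms of
$\hW^\beta$ which commute with $\hR(\beta)$. The action of $Y$ gives a homomorphism
$\Phi_\beta\colon Y\to\bE^\beta$, which factors through $\rho_d(Y)$. Put
$Z_d=\C[z_1^2,\dots,z_d^2]^{\fS_d}$. All the points $\kappa_\bi$ $(\bi\in I^\beta)$ define the
same maximal ideal $\fm_\beta$ of $Z_d$. Let $\hZ_\beta$ be the completion of $Z_d$ at
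$\fm_\beta$.

The following density statement is proved in Subsection \ref{ss:proof}.

\begin{Prop}\label{dense}
The algebra $\rho_d(Y)$ contains $Z_d$, and $\Phi_\beta$ induces an isomorphism
\[
 \hZ_\beta\otimes_{Z_d}\rho_d(Y)\xrightarrow{\ \sim\ }\bE^\beta .
\]
In particular, $Y\to\bE^\beta/\fm_\beta^m\bE^\beta$ is surjective for every $m$.
\end{Prop}

\begin{Thm}\label{main}
Let $\ell,n\ge1$.
\begin{enumerate}
\item[(i)] The exact monoidal functor $\cF$ takes values in $\cC_{n,\ell}$, and induces an
equivalence $\cR_\ell/\operatorname{Ker}\cF\xrightarrow{\sim}\cC_{n,\ell}$.
\item[(ii)] We have $\cF(M)\ne0$ if and only if $e(\bi)M\ne0$ for some concatenation $\bi$
of $n$ hooks.
\item[(iii)] The functor $\cF\colon\cR_\ell\to\cC_{n,\ell}$ is an equivalence of monoidal
categories if and only if $\ell\le n$.
\end{enumerate}
\end{Thm}

\begin{proof}
Put $W=\hW^\beta$, regarded as a right module, and
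$W^\vee=\Hom_{\hR(\beta)^{\mathrm{opp}}}(W,\hR(\beta))$. By Proposition \ref{exact} we have
$W\otimes_{\hR(\beta)}W^\vee\cong\bE^\beta$. Thus the exact functor $W\otimes_{\hR(\beta)}-$
to $\bE^\beta$-modules has the fully faithful left adjoint $W^\vee\otimes_{\bE^\beta}-$.
Both functors preserve finite-dimensionality, because $W$ and $W^\vee$ are finitely
generated over $\hZ_\beta$. Hence the finite-dimensional $\bE^\beta$-modules form the Serre
quotient of the finite-dimensional $\hR(\beta)$-modules by the kernel of $\cF$.

The parity operator of $W$ belongs to $\bE^\beta$. It defines a $\Z/2$-grading on every
$\bE^\beta$-module, which makes its pullback along $\Phi_\beta$ a $Y$-supermodule. A
finite-dimensional $\bE^\beta$-module is killed by a power of $\fm_\beta$. By Proposition
\ref{dense}, such modules have the same submodules and the same homomorphisms over $Y$ as
over $\bE^\beta$. So the pullback functor is fully faithful, and its essential image is
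closed under subquotients.

The pullbacks for different $\beta$ have no composition factor in common. Indeed,
$h_1+\dots+h_n$ acts on them by $|\beta|$, and for a fixed height $d$ the ideals
$\fm_\beta$ of $Z_d\subset\rho_d(Y)$ are distinct. Consequently $\cF$ identifies
$\cR_\ell/\operatorname{Ker}\cF$ with a full subcategory of $Y$-supermodules which is closed
under direct sums, tensor products and subquotients.

The $\hR(\alpha_i)$-module $\C[x]/(x^m)$ is sent to $V[z]/(z-\kappa_i)^mV[z]$, so this
subcategory contains $\cC_{n,\ell}$. Conversely, every object of $\cR_\ell$ is a quotient of
a finite direct sum of modules $\hR(\beta)e(\bi)/\sum_k\hR(\beta)x_k^me(\bi)$, and these are
convolution products of the modules $\C[x]/(x^m)$. This proves (i).

By Theorem \ref{char} we have $\dim\cF(M)=\varphi_M(G(1)^n)$. Thus (ii) is Proposition
\ref{positive}(i). By parts (ii) and (iii) of that proposition, $\operatorname{Ker}\cF=0$
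if and only if $\ell\le n$. Together with (i), this proves (iii).
\end{proof}

\begin{Cor}
\begin{enumerate}
\item[(i)] The ring $\C\otimes K(\cC_{n,n})$ is isomorphic to the coordinate ring of a
maximal unipotent subgroup of $Sp_{2n}$.
\item[(ii)] For fixed $\ell$, the monoidal categories $\cC_{n,\ell}$ with $n\ge\ell$ are all
equivalent.
\item[(iii)] The category $\cR_\ell$ is monoidally equivalent to the category of all
finite-dimensional comodules over a complex bialgebra.
\end{enumerate}
\end{Cor}

\begin{proof}
Assertions (i) and (ii) follow from Theorems \ref{KLR} and \ref{main}. Forgetting the action
of $Y$ and the parity turns $\cF_\ell$ into an exact faithful monoidal functor from
$\cR_\ell$ to finite-dimensional vector spaces. Hence (iii) follows from the reconstruction
theorem \cite[Section 5.4]{EGNO}.
\end{proof}

\begin{Rem}
In contrast with the categories of \cite{Fuj,Nao}, we do not claim that $\cC_{n,\ell}$ is
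closed under extensions among all $Y$-modules. The automorphisms $T(u)\mapsto f(u)T(u)$,
with $f\in1+u^{-2}\C\llbracket u^{-2}\rrbracket$, give deformations other than those of the
spectral parameters, as they do for the Yangian of $\mathfrak{gl}_n$.
\end{Rem}

\subsection{Proof of Proposition \ref{dense}}\label{ss:proof}

We first determine $\rho_d(Y)$, and then complete. Identify $A_d$ with
$((\End V)[z])^{\otimes d}$. Let $\theta$ be the automorphism of $(\End V)[z]$ which extends
$\eta$ and sends $z$ to $-z$, and let $\theta_k$ be its action on the $k$-th factor of
$A_d$. For $f\in A_d$ put ${}^kf=P_k\sigma_kf\sigma_kP_k$. The maps $f\mapsto{}^kf$ generate
the action of $\fS_d$ on $A_d$ by permutation of the factors, with the sign rule. Put
$\widetilde\sR_k=(z_k^2-z_{k+1}^2)\sR_k\in A_d$ and
\[
 \partial_k(f)=f\,\widetilde\sR_k-\widetilde\sR_k\,{}^kf .
\]
Thus $\partial_k(f)=0$ if and only if $f$ commutes with $\sr_k$.

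\begin{Lem}\label{image}
We have
\[
 \rho_d(Y)=\{f\in A_d\mid\theta_k(f)=f\ \ (1\le k\le d),\ \ \partial_k(f)=0\ \ (1\le k<d)\}.
\]
\end{Lem}

\begin{proof}
The inclusion $\subset$ follows from \eqref{sym} and \eqref{YBE}.

Grade $A_d$ by the total degree in $z_1,\dots,z_d$. The algebra $B$ of $\theta$-invariants
in $(\End V)[z]$ is spanned by the elements $b_{ab}^{(r)}=E_{ba}z^r+E_{-b,-a}(-z)^r$ with
$r\ge0$. For $b\in B$ let $\Sigma(b)\in B^{\otimes d}$ be the sum of the copies of $b$ in the
$d$ factors. The coefficient of $u^{-r-1}$ in $\sR(u,z)$ is
$-\sum_{a,b}(-1)^{\bar b}E_{ab}\otimes b^{(r)}_{ab}$. Hence \eqref{rho} gives
\begin{equation}\label{leading}
 \rho_d(T_{ab}^{(r+1)})=\pm\Sigma(b_{ab}^{(r)})+(\text{terms of degree}<r).
\end{equation}

The elements $\Sigma(b)$ generate the algebra $(B^{\otimes d})^{\fS_d}$. Indeed, for
$m\le d$ the product $\Sigma(b_1)\cdots\Sigma(b_m)$ is a nonzero multiple of the
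symmetrization of $b_1\otimes\dots\otimes b_m\otimes1^{\otimes(d-m)}$, plus symmetrizations
of the same form with smaller $m$, and we may use induction on $m$. By \eqref{leading},
every nonzero homogeneous element of $(B^{\otimes d})^{\fS_d}$ is therefore the component of
highest degree of an element of $\rho_d(Y)$.

Now let $f\ne0$ belong to the right-hand side of the lemma, and let $f_0$ be its component
of highest degree. Then $f_0\in B^{\otimes d}$. The component of highest degree of
$\widetilde\sR_k$ is the scalar $z_k^2-z_{k+1}^2$, so $\partial_k(f)=0$ implies
${}^kf_0=f_0$. Hence we can lower the degree of $f$ by subtracting an element of
$\rho_d(Y)$. Induction on the degree proves the inclusion $\supset$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dense}]
Lemma \ref{image} shows that $Z_d\subset\rho_d(Y)$. It also presents $\rho_d(Y)$ as the
common kernel of finitely many $Z_d$-linear maps. Since $\hZ_\beta$ is flat over $Z_d$, the
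algebra $\hZ_\beta\otimes_{Z_d}\rho_d(Y)$ is defined by the same equations inside
\[
 \hZ_\beta\otimes_{Z_d}A_d=(\End V)^{\otimes d}\otimes\prod_p\widehat{\mathcal O}_p .
\]
Here $p$ runs over the points $(\pm\kappa_{i_1},\dots,\pm\kappa_{i_d})$ with
$\bi\in I^\beta$, and $\widehat{\mathcal O}_p$ is the completed local ring of $\C^d$ at $p$.

The $\kappa_i$ are nonzero and have distinct squares. So the group of sign changes acts
freely on these points, and the $\kappa_\bi$ form an $\fS_d$-stable set of representatives
of its orbits. Restriction to the points $\kappa_\bi$ therefore identifies the common
invariants of the $\theta_k$ with
\[
 (\End V)^{\otimes d}\otimes\hP_\beta=\End_{\hP_\beta}(\hW^\beta).
\]
Let $f$ be such an invariant. By \eqref{sym}, $\widetilde\sR_k$ is invariant too, and so are
${}^kf$ and $\partial_k(f)$. Thus $\partial_k(f)$ vanishes if and only if its components at
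the points $\kappa_\bi$ vanish.

It follows that $\hZ_\beta\otimes_{Z_d}\rho_d(Y)$ is identified with the algebra of those
$\hP_\beta$-linear endomorphisms of $\hW^\beta$ whose $\bK_\beta$-linear extensions commute
with all $\sr_k$. By construction, $\tau_k$ acts as $\lambda_k\sr_k+\nu_k$ with
$\lambda_k\in\bK_\beta^\times$ and $\nu_k\in\bK_\beta$. Hence a $\hP_\beta$-linear
endomorphism commutes with $\sr_k$ if and only if it commutes with $\tau_k$, and this algebra
is $\bE^\beta$.
\end{proof}

\end{document}
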